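\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{Counting cycles with staircase matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon and Kozma decomposed the number of $k$-cycles of a permutation into
irreducible characters. We give a proof in which the coefficients are read off
matrices whose rows are zeros followed by ones, with no use of symmetric
functions or of the rules of Pieri and Murnaghan--Nakayama. We also derive
their formula for the probability of one long cycle in the interchange process
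by linear algebra alone.
\end{abstract}

\maketitle

\section{Introduction}

A familiar feature of uniform random permutations is that the expected number
of cycles of length $k$ is $1/k$, however many points are permuted, provided
there are at least $k$ of them. For permutations produced by a random walk the
answer is subtler. With a view to T\'oth's conjecture \cite{T93} on the
interchange process, Alon and Kozma \cite{AK13} expanded the number of
$k$-cycles in irreducible characters, and found that very few characters take
part. Berestycki and Kozma \cite{BK15} then used the expansion to locate the
emergence of giant cycles on the complete graph. In this note we show that the
expansion follows from the familiar fact above, together with the vanishing of
a determinant which has two equal rows.

We begin with the process. Fix rates $q_{ij}\ge0$ for $1\le i<j\le n$, regarded
as a weighted graph. The interchange process $\pi_t$ is the Markov chain on
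$S_n$ which starts at the identity and jumps from $g$ to $(ij)g$ at rate
$q_{ij}$. Write $s_k(t)$ for the number of $k$-cycles of $\pi_t$, and
$0=\lambda_0\le\dotsb\le\lambda_{n-1}$ for the spectrum of the Laplacian of the
graph. One of the results of \cite{AK13} can be stated with no further
preparation.

\begin{theorem}[{\cite[Theorem 1]{AK13}}]\label{thm:n}
For every weighted graph and every $t\ge0$,
\[
\PP(s_n(t)=1)=\frac1n\prod_{i=1}^{n-1}\big(1-e^{-\lambda_it}\big).
\]
\end{theorem}

The main result of \cite{AK13}, and our main subject, concerns characters. The
irreducible characters $\chi_\rho$ of $S_n$ are labelled by the partitions
$\rho=[\rho_1,\dotsc,\rho_r]$ of $n$, where $\rho_1\ge\dotsb\ge\rho_r\ge1$. The
symbol $1^c$ stands for $c$ parts equal to $1$. Let $\alpha_k(g)$ be the number
of $k$-cycles of $g\in S_n$.

\begin{theorem}[{\cite[Theorem 3]{AK13}}]\label{thm:k}
Let $1\le k\le n$. Then $\alpha_k=\frac1k\sum_\rho a_\rho\chi_\rho$, with
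\[
a_\rho=\begin{cases}
1&\rho=[n],\\
(-1)^{c+1}&\rho=[k-c-1,\,n-k+1,\,1^c],\quad 0\le c\le 2k-n-2,\\
(-1)^{c}&\rho=[n-k,\,k-c,\,1^c],\quad \max\{2k-n,0\}\le c\le k-1,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

In words, apart from $[n]$ only the partitions $[a,b,1^c]$ occur. Each of them
occurs twice: at $k=a+c+1$ with sign $(-1)^{c+1}$, and at $k=b+c$ with sign
$(-1)^c$. The decomposition of $\sum_k\alpha_k$ had been found earlier by
Eriksen and Hultman \cite{EH04}.

We know of two previous proofs of Theorem \ref{thm:k}, both set in the ring of
symmetric functions. Each shows that the characteristic map takes $k\alpha_k$
to the product $p_kh_{n-k}$ of a power sum and a complete symmetric function.
Alon and Kozma then expand $p_k$ in hooks using Kostka numbers, multiply by
Pieri's rule, and cancel terms. Hultman \cite[\S4]{H14} has a shorter argument,
in which the decomposition of the product is supplied by the
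Murnaghan--Nakayama rule, and it remains to list the border strips.

The proof in \S\ref{sec:char} needs neither the ring, nor the map, nor any of
these rules. It keeps the first step of \cite{AK13}, an average over
colourings (Lemma \ref{lem:mean}), and inserts it directly into Frobenius'
determinantal formula, which is a standard \emph{definition} of $\chi_\rho$.
The outcome is a sum of determinants that can be evaluated at sight. To make
plain that no work is hidden in Frobenius' formula, we prove it in the
appendix, by the same evaluation. With the appendix, the argument takes from
representation theory only the orthonormality of the irreducible characters and
the convention for labelling them. Theorem \ref{thm:n} is proved in
\S\ref{sec:long}, independently of the rest and without characters.

\section{Notations and preliminaries}\label{sec:notations}

The irreducible characters are an orthonormal basis of the class functions for
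the inner product
$\langle f,h\rangle=\frac1{n!}\sum_gf(g)\overline{h(g)}$. Thus the task is to
calculate $a_\rho=\langle k\alpha_k,\chi_\rho\rangle$.

Let $\sigma\in\Z^r$ have sum $n$. A \emph{$\sigma$-colouring} is a colouring of
$\{1,\dotsc,n\}$ which uses colour $i$ exactly $\sigma_i$ times. Let
$\psi_\sigma(g)$ be the number of $\sigma$-colourings preserved by $g$. This is
a permutation character, unless some $\sigma_i$ is negative, in which case it
is $0$. For a partition $\rho$ with $r$ parts and for $w\in S_r$, define
$\rho^w\in\Z^r$ by $\rho^w_i=\rho_i-i+w(i)$. Frobenius' determinantal formula
(see \cite[\S2.3]{JK81}, \cite[\S I.7]{M95} or the appendix) reads
\begin{equation}\label{eq:frob}
\chi_\rho=\sum_{w\in S_r}\sgn(w)\,\psi_{\rho^w}.
\end{equation}
Finally, $\e_p$ is the $p$-th unit vector, $x^+=\max\{x,0\}$, and $\ge$ between
vectors is meant coordinatewise.

\section{Character decomposition}\label{sec:char}

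We first calculate against the $\psi_\sigma$. The result is from \cite{AK13};
here is a proof.

\begin{lemma}\label{lem:mean}
$\langle k\alpha_k,\psi_\sigma\rangle=\sum_{p=1}^r\one\{\sigma\ge k\e_p\}$.
\end{lemma}

\begin{proof}
If some $\sigma_i$ is negative, both sides vanish. Otherwise there are
$n!/\prod\sigma_i!$ colourings, each preserved by $\prod\sigma_i!$
permutations. So the left-hand side is the mean of $k\alpha_k(g)$ over the $n!$
pairs consisting of a colouring and a $g$ preserving it. Given the colouring,
$g$ permutes each colour class uniformly. A class of size $m$ therefore
contributes $k\binom mk(k-1)!\,(m-k)!/m!=1$ if $m\ge k$, and $0$ if $m<k$.
\end{proof}

Alternating over $w$ turns such indicators into determinants. For
$\mu\in\Z^r$ put
\[
D(\rho,\mu)=\sum_{w\in S_r}\sgn(w)\,\one\{\rho^w\ge\mu\}
=\det\big(\one\{j>z_i\}\big)_{i,j=1}^r,
\qquad z_i=i-1-\rho_i+\mu_i.
\]

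\begin{lemma}\label{lem:stair}
If $(z_1^+,\dotsc,z_r^+)$ is a rearrangement of $(0,\dotsc,r-1)$, then
$D(\rho,\mu)$ is the sign of this rearrangement. Otherwise $D(\rho,\mu)=0$.
\end{lemma}

\begin{proof}
Row $i$ consists of $z_i^+$ zeros followed by ones, or of zeros only if
$z_i\ge r$. The determinant vanishes unless the rows are nonzero and distinct,
that is, unless the $z_i^+$ are $0,\dotsc,r-1$ in some order. In that case,
sorting the rows gives a triangular matrix with ones on the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
By \eqref{eq:frob} and Lemma \ref{lem:mean},
\begin{equation}\label{eq:main}
a_\rho=\sum_{p=1}^rD(\rho,k\e_p).
\end{equation}
For $\rho=[n]$ this is $\one\{n\ge k\}=1$. Let $r\ge2$. In the $p$-th matrix,
every row $i\ne p$ with $\rho_i\ge i-1$ consists of ones, and two such rows
make the determinant vanish. The inequality $\rho_i\ge i-1$ always holds for
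$i=1,2$, and it holds for $i=3$ if $\rho_3\ge2$. Hence a nonzero term requires
$p\in\{1,2\}$ and $\rho=[a,b,1^c]$ with $a\ge b\ge1$ and $c=r-2\ge0$. In these
cases $(z_1^+,\dotsc,z_r^+)$ equals
\[
\big((k-a)^+,\,0,\,1,\dotsc,c\big)\quad\text{for }p=1,\qquad
\big(0,\,(k+1-b)^+,\,1,\dotsc,c\big)\quad\text{for }p=2.
\]
By Lemma \ref{lem:stair}, the entry involving $k$ has to be $c+1$, and the sign
is then $(-1)^{c+1}$ or $(-1)^c$ respectively. So
\[
a_{[a,b,1^c]}=(-1)^{c+1}\,\one\{a=k-c-1\}+(-1)^c\,\one\{b=k-c\}.
\]
Since $a+b+c=n$, these are the two families of the theorem. The ranges of $c$
express the condition $a\ge b\ge1$, which also makes the families disjoint.
\end{proof}

For example, when $\rho=[3,2,1,1]$ the only nonzero terms of \eqref{eq:main}
occur at $k=6$, $p=1$ and at $k=4$, $p=2$. They are
\[
\begin{vmatrix}0&0&0&1\\1&1&1&1\\0&1&1&1\\0&0&1&1\end{vmatrix}=-1,
\qquad
\begin{vmatrix}1&1&1&1\\0&0&0&1\\0&1&1&1\\0&0&1&1\end{vmatrix}=1.
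\]

\begin{rem*}
Shifting one row of \eqref{eq:frob} at a time by $k$ is also how the classical
derivation of the Murnaghan--Nakayama rule begins; see \cite[Chapter 2]{JK81}.
There one must go on to straighten the shifted sequences and to interpret them
as border strips. Averaging first replaces the entries of the determinant by
zeros and ones, and makes both steps unnecessary.
\end{rem*}

\section{The probability of one long cycle}\label{sec:long}

In \cite{AK13}, Theorem \ref{thm:n} is deduced from the case $k=n$ of Theorem
\ref{thm:k} and from Bacher's description \cite{B94} of the spectrum in the
hook representations. We replace both by the fact that a determinant is affine
in every direction of rank one. This is the determinantal counterpart of the
exterior algebra behind Bacher's result, and it is a well-known device for
computing expected characteristic polynomials, as in \cite{MSS15}.

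Let $S_n$ act on $W=\{x\in\R^n:\sum x_i=0\}$ by permuting coordinates. All
operators in this section act on $W$. The operator $L_{ij}=I-(ij)$ has rank
one, and the Laplacian $L=\sum q_{ij}L_{ij}$ has eigenvalues
$\lambda_1,\dotsc,\lambda_{n-1}$ on $W$. Put $F(M)=\det(I-M)$.

\begin{lemma}\label{lem:det}
$\EE F(\pi_t)=F(e^{-tL})$.
\end{lemma}

\begin{proof}
If $R$ has rank at most one then $x\mapsto F(M+xR)$ is affine, since in a
suitable basis only one column depends on $x$. Thus $F(M+R)-F(M)=dF_M(R)$,
where $dF_M$ is the differential at $M$. For any operator $B$ and any
$g\in S_n$, the linearity of the differential gives
\[
\sum_{i<j}q_{ij}\big(F(B\,(ij)\,g)-F(Bg)\big)
=-\sum_{i<j}q_{ij}\,dF_{Bg}(BL_{ij}g)=-dF_{Bg}(BLg).
\]
Take $B_u=e^{-(t-u)L}$, so that $\frac{d}{du}B_u=B_uL$, and differentiate the
finite sum $\EE F(B_u\pi_u)=\sum_g\PP(\pi_u=g)F(B_ug)$ in $u$. The variation of
$B_u$ contributes $\EE\,dF_{B_u\pi_u}(B_uL\pi_u)$. By the forward equation and
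the last display, the variation of the law of $\pi_u$ contributes the opposite
amount. Hence the values at $u=t$ and $u=0$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:n}]
A permutation with two or more cycles fixes a nonzero vector of $W$, so $F$
vanishes on it. An $n$-cycle has characteristic polynomial
$1+x+\dotsb+x^{n-1}$ on $W$, so $F$ equals $n$ on it. By Lemma \ref{lem:det},
\[
n\,\PP(s_n(t)=1)=\EE F(\pi_t)=\det(I-e^{-tL})
=\prod_{i=1}^{n-1}(1-e^{-\lambda_it}).\qedhere
\]
\end{proof}

\appendix
\section*{Appendix. Frobenius' determinantal formula}

We prove \eqref{eq:frob}. The strategy, to show that an integer combination of
characters has norm one, is Frobenius' own; the calculation is done with Lemma
\ref{lem:stair}. Write $\succ$ for the lexicographic order on sequences,
ignoring trailing zeros. The usual labelling of the irreducible characters is
characterized as follows (see \cite[\S2.4]{S01}): $\tau$ is the
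lexicographically largest partition $\sigma$ for which
$\langle\chi_\tau,\psi_\sigma\rangle\ne0$.

\begin{proof}[Proof of \eqref{eq:frob}]
Denote the right-hand side by $\theta_\rho$. We claim that, for sequences
$\sigma$ of non-negative integers with sum $n$,
\begin{equation}\label{eq:tri}
\langle\theta_\rho,\psi_\rho\rangle=1,\qquad
\langle\theta_\rho,\psi_\sigma\rangle=0\quad\text{if }\sigma\succ\rho.
\end{equation}
This suffices. Indeed, if $w$ is not the identity then $\rho^w\succ\rho$, as
one sees from the first $i$ with $w(i)\ne i$. So \eqref{eq:tri} gives
$\langle\theta_\rho,\theta_\rho\rangle=1$. Being an integer combination of
characters, $\theta_\rho$ is then $\pm\chi_\tau$ for some $\tau$, and
\eqref{eq:tri} shows that the sign is $+$ and that $\tau=\rho$.

We prove \eqref{eq:tri} by induction on $r$, the case $r=1$ being trivial. Let
$r\ge2$, and let a prime denote deletion of the first entry of a sequence. By
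Burnside's lemma, $\langle\psi_\nu,\psi_\sigma\rangle$ counts the orbits of
$S_n$ on pairs of a $\nu$-colouring and a $\sigma$-colouring. It is therefore
the number $N(\nu,\sigma)$ of non-negative integer matrices with row sums $\nu$
and column sums $\sigma$. Deleting the first column gives
$N(\nu,\sigma)=\sum_\mu\one\{\nu\ge\mu\}N(\mu,\sigma')$, where $\mu$ runs over
the non-negative vectors in $\Z^r$ with sum $n-\sigma_1$. Hence
\[
\langle\theta_\rho,\psi_\sigma\rangle=\sum_\mu D(\rho,\mu)\,N(\mu,\sigma').
\]
In each term $\sum z_i=\binom r2-\sigma_1$. So by Lemma \ref{lem:stair}, in a
nonzero term the $z_i$ are $-\sigma_1,1,\dotsc,r-1$ in some order. On the other
hand, $z_i\ge i-1-\rho_1$ for all $i$. If $\sigma_1>\rho_1$, there is thus no
nonzero term. If $\sigma_1=\rho_1$, we must have
$z=(-\rho_1,v(1),\dotsc,v(r-1))$ for some $v\in S_{r-1}$. This means that
$\mu=(0,(\rho')^v)$, and then $D(\rho,\mu)=\sgn(v)$. As $N$ vanishes when a row
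sum is negative, we get
\[
\langle\theta_\rho,\psi_\sigma\rangle
=\sum_{v\in S_{r-1}}\sgn(v)\,N\big((\rho')^v,\sigma'\big)
=\langle\theta_{\rho'},\psi_{\sigma'}\rangle,
\]
the last inner product being taken in $S_{n-\rho_1}$. This completes the
induction.
\end{proof}

\end{document}
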